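\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\title[Borel conjugacy of rational maps]{Borel conjugacy and invariant measures in rational dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\cbar{{\overline{\mathbb{C}}}}
\newcommand\J{{\mathcal{J}}}
\newcommand\cM{{\mathcal M}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cL{{\mathcal L}}
\newcommand\cP{{\mathcal P}}
\newcommand\dist{\mathrm{dist}}
\newcommand\len{\mathrm{len}}
\newcommand\Crit{\mathrm{Crit}}
\newcommand\one{\mathbf{1}}
\newcommand\bu{\mathbf{u}}
\newcommand\bq{\mathbf{q}}
\newcommand\remark{\medskip\noindent \emph{Remark: }}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Fact}[thm]{Fact}

\begin{document}
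\begin{abstract}
Rational maps are classified as non-invertible measurable dynamical systems. Off sets which are null for every non-atomic invariant probability measure, a rational map of degree $d$ on its Julia set is Borel conjugate to the one-sided shift on $d$ symbols. We characterise the ergodic transformations which occur as invariant measures of a given rational map. The characterisation depends only on the degree, and gives a sharp one-sided form of Krieger's generator theorem.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
A rational map of degree $d\geq 2$ carries a great many invariant measures on its Julia set. We determine all of them up to isomorphism and show that the answer depends on nothing but $d$. Indeed, by Theorem~\ref{thm:borel}, a single Borel conjugacy with the one-sided $d$-shift works for all non-atomic invariant measures at once, in both directions. Nothing is assumed about the critical orbits or the topology of the Julia set.

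Isomorphisms here are those of non-invertible systems. They are much scarcer than isomorphisms of natural extensions, since they must preserve each tree of preimages together with the conditional probabilities on it. For instance, two one-sided Bernoulli shifts are isomorphic only when their probability vectors agree up to order.

For the measure of maximal entropy the isomorphism problem goes back to Lyubich (\cite{Lyu}) and to Freire, Lopes and Ma\~n\'e (\cite{FLM}). Ma\~n\'e (\cite{ManeB}) showed that some iterate of the map is one-sided Bernoulli. Heicklen and Hoffman (\cite{HH}) proved it for the map itself, using the criterion of Hoffman and Rudolph (\cite{HR}).

Less is known for other measures. Dobbs (\cite{Dobbs}), developing work of Ledrappier, associates to each ergodic measure with positive Lyapunov exponent a generating partition with at most $d+1$ elements. This places the measure in the shift on $d+1$ symbols by a coding which depends on the measure, and it does not say which systems arise. In the other direction, the geometric coding trees of Przytycki (\cite{Prz, PUZ}) carry measures from the $d$-shift to the Julia set, but they need not be injective. The bound $d+1$ also appears in the abstract theory: Kowalski (\cite{Kow}) proved that an ergodic, at most $d$-to-one transformation with a finite one-sided generator has one with $d+1$ elements. Theorem~\ref{thm:real} says exactly when $d$ elements suffice.

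For invertible systems, classifications valid for all invariant measures simultaneously are due to Hochman (\cite{Hoch}) and to Boyle and Buzzi (\cite{BB}). We follow Hochman's plan, which is to embed each of two systems in the other and apply the Cantor--Bernstein argument. The work lies in constructing one-sided embeddings.

To do so we label the $d$ preimages of each point by $d$ symbols. Such labellings are called colourings, as in the road colouring problem (\cite{AGW}). Together with a coding tree, any colouring maps the given system into the Julia set. If the entropy is less than $\log d$, different colourings produce statistically different orbits, so by switching between colourings we can write messages into the image. The messages supply the information which the coding tree loses. This is a tower construction in the tradition of Krieger (\cite{Kri}), with messages used as in Slepian and Wolf (\cite{SW}). A message has to be written \emph{before} the piece of orbit which it describes, so the image seems to determine a point only if one also knows its past. An entropy identity (Lemma~\ref{lem:shift}) removes this difficulty.

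Two cases rest on earlier theorems. The measure of maximal entropy is handled by \cite{HH}, and measures of zero entropy, being invertible, reduce to \cite{Hoch}. The new construction treats all entropies strictly between $0$ and $\log d$.

\subsection{Definitions and main results}
Throughout, $f$ is a rational map of degree $d\geq2$ with Julia set $\J_f$. Distances, lengths and derivatives are spherical. Let $A:=\mathbb Z/d\mathbb Z$, and let $S$ be the shift on $\Sigma:=A^{\{0,1,2,\ldots\}}$. All measures are Borel probabilities.

\begin{dfn}
Let $\cM(f)$ be the set of non-atomic, ergodic, $f$-invariant measures on $\J_f$. A Borel subset of $\J_f$ is \emph{negligible} if it is null for every $\mu\in\cM(f)$. The same terms are used for the shift.
\end{dfn}
As periodic points are countable, a negligible set is null for every non-atomic invariant measure, ergodic or not.

\begin{thm}\label{thm:borel}
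Let $f$ be a rational map of degree $d\geq 2$. There are Borel sets $X=f^{-1}(X)\subset\J_f$ and $Y=S^{-1}(Y)\subset\Sigma$, with negligible complements, and a Borel bijection $\Phi:X\to Y$ such that
$$\Phi\circ f=S\circ\Phi .$$
Two rational maps of degree at least two are conjugate in this sense if and only if they have the same degree.
\end{thm}
\begin{proof}
Proposition~\ref{prop:conj} gives such a conjugacy between any two rational maps of degree $d$. For large $|\lambda|$, the map $z^d+\lambda$ on its Julia set is topologically conjugate to $S$. Conversely, a conjugacy preserves the supremum of the entropies of the non-atomic invariant measures, which is $\log d$.
\end{proof}

\remark The numbers of periodic orbits vary from map to map, so some set has to be discarded. We do not know whether it can be taken countable.

\medskip
Let $T$ preserve a measure $\mu$ on a standard Borel space with $\sigma$-algebra $\cB$.
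\begin{dfn}
The system is \emph{at most $d$-to-one} if $T$ is so on a forward-invariant Borel set of full measure. A finite partition $\cP$ is a \emph{one-sided generator} if $\bigvee_{n\geq0}T^{-n}\cP=\cB$ modulo null sets. We write $h_\mu$ for the entropy and put $H_\mu:=H(\cB\,|\,T^{-1}\cB)$.
\end{dfn}
For an at most $d$-to-one system $H_\mu\leq h_\mu$. Equality holds whenever there is a finite one-sided generator (\cite{Roh}).

\begin{thm}\label{thm:real}
Let $f$ be a rational map of degree $d\geq2$. For an ergodic measure-preserving transformation $(T,\mu)$ of a non-atomic standard probability space, the following are equivalent:
\begin{enumerate}[$1^\circ$.]
\item $(T,\mu)$ is isomorphic to $(f,\nu)$ for some $\nu\in\cM(f)$;
\item $(T,\mu)$ has a one-sided generator with at most $d$ elements;
\item $(T,\mu)$ is at most $d$-to-one, $H_\mu=h_\mu$, and either $h_\mu<\log d$ or $(T,\mu)$ is isomorphic to the uniform Bernoulli measure on $\Sigma$.
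\end{enumerate}
\end{thm}
\begin{proof}
Condition $2^\circ$ says that the system is isomorphic to an invariant measure on $\Sigma$. Thus Theorem~\ref{thm:borel} gives $1^\circ\iff2^\circ$. Also $2^\circ\Rightarrow3^\circ$, since only the uniform measure on $\Sigma$ has entropy $\log d$.

Assume $3^\circ$. In the Bernoulli case $2^\circ$ is clear. If $h_\mu=0$, then $T$ is invertible and has a two-sided generator with two elements (\cite{Kri}). In zero entropy this is also a one-sided generator. If $0<h_\mu<\log d$, supply each missing preimage by attaching an infinite $d$-ary tree of zero measure. Then $T$ is exactly $d$-to-one, and Lemma~\ref{lem:range} and Proposition~\ref{prop:one} give $1^\circ$.
\end{proof}

\remark The last alternative in $3^\circ$ cannot be weakened to $h_\mu=\log d$. The product of the uniform Bernoulli shift with a cycle of length two is ergodic and $d$-to-one, and it has a finite generator, but it has none with $d$ elements.

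\subsection{Generating partitions and absolutely continuous measures}
The partitions of \cite{Dobbs} can now be replaced by a single one with the least possible number of elements.
\begin{cor}
There is a Borel partition of $\J_f$ into $d$ sets, on each of which $f$ is injective, which is a one-sided generator for every non-atomic invariant measure on $\J_f$.
\end{cor}
\begin{proof}
On $X$, partition according to the first symbol of $\Phi$. Off $X$, choose any Borel labelling by $A$ which is injective on the fibres of $f$.
\end{proof}

\begin{cor}
Let $f$ and $g$ be rational maps with $2\leq\deg g\leq\deg f$. For every $\mu\in\cM(g)$ there is a $\nu\in\cM(f)$ such that $(g,\mu)$ and $(f,\nu)$ are isomorphic.
\end{cor}
\begin{proof}
Apply $1^\circ\Rightarrow2^\circ$ to $g$, and then $2^\circ\Rightarrow1^\circ$ to $f$.
\end{proof}

\remark In particular, a non-atomic ergodic equilibrium state of one map, or an invariant measure absolutely continuous with respect to a conformal measure, reappears in every map of the same degree. In general it does not reappear as a measure of the same geometric kind. For large classes of maps, a measurable conjugacy which respects the geometric measure classes must be conformal or anticonformal (\cite{Sul, PU}). Theorem~\ref{thm:borel} shows that this rigidity comes entirely from singling out those measure classes.

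\section{Coding trees}
We begin with the two results about rational maps which we need. Standard theorems on Borel sets, such as the Lusin--Novikov theorem and the separation theorem, are in \cite{Kec}.

\begin{Fact}[\cite{Lyu, FLM, ManeU, HH}]\label{fact:mme}
There is a unique invariant measure $\mu_f$ of entropy $\log d$, and no measure has larger entropy. The preimages of any non-exceptional point equidistribute to $\mu_f$. The system $(f,\mu_f)$ is isomorphic to the uniform Bernoulli measure on $\Sigma$.
\end{Fact}

\begin{Fact}[{\cite[Section 4]{Dobbs}}]\label{fact:gen}
An ergodic invariant measure of a rational map with positive Lyapunov exponent has a finite one-sided generator.
\end{Fact}
By Ruelle's inequality, an ergodic measure with $h_\mu>0$ has positive exponent. It is therefore carried by the Julia set and satisfies $H_\mu=h_\mu$.

Let $PC:=\bigcup_{n\geq1}f^n(\Crit)$, a countable set. Take $z\notin PC$, list its preimages as $z_a$, $a\in A$, and join $z$ to $z_a$ by a path $\gamma_a$ avoiding $PC$. For a word $w=w_0\ldots w_{n-1}$ with $n\geq2$, let $\gamma_w$ be the lift of $\gamma_{w_1\ldots w_{n-1}}$ which starts at $z_{w_0\ldots w_{n-2}}$, and let $z_w$ be its endpoint. Then $w\mapsto z_w$ is a bijection from $A^n$ to $f^{-n}(z)$. The paths $\gamma_w$, $w\in A^n$, are the lifts by $f^{n-1}$ of the paths $\gamma_a$. This is the coding tree of \cite{Prz}. The next lemma is a version of the length--area estimate customary in that theory.

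\begin{lem}\label{lem:area}
The point $z$ and the paths $\gamma_a$ can be chosen so that, for some $C$ and all $n\geq1$,
$$\sum_{w\in A^n}\len(\gamma_w)^2\leq Cn^2 .$$
\end{lem}
\begin{proof}
Take a closed disc $\Delta$ containing no critical value, and a coordinate in which $\Delta$ and $f^{-1}(\Delta)$ are bounded. Let $g_a$ be the inverse branches of $f$ on $\Delta$. Choose $z,z'\in\Delta$ independently and uniformly at random. Let $\gamma_a:[0,1]\to\mathbb C$ run along straight segments from $z$ to $z'$ and on to $g_a(z)$, linearly on each half of $[0,1]$. Almost surely these paths avoid $PC$.

The speeds are bounded. Each point $\gamma_a(t)$ is a convex combination of two independent variables with bounded densities, so its density is bounded, uniformly in $t$. By the Cauchy--Schwarz inequality, the expectation of the sum in the statement is at most a constant times
$$\int_\cbar\ \sum_{f^{n-1}(y)=x}|Df^{n-1}(y)|^{-2}\,d\mathrm{Area}(x)=\mathrm{Area}(\cbar).$$
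Hence $\sum_nn^{-2}\sum_{w\in A^n}\len(\gamma_w)^2$ is almost surely finite.
\end{proof}

Fix such a tree. Let $\Omega$ be the Borel set of $\omega\in\Sigma$ with $\sum_n\len(\gamma_{\omega_0\ldots\omega_{n-1}})<\infty$. For $\omega\in\Omega$ put $\pi(\omega):=\lim_nz_{\omega_0\ldots\omega_{n-1}}$, and put $\pi:=z$ elsewhere. Then $S\Omega\subset\Omega$ and $\pi\circ S=f\circ\pi$ on $\Omega$.

\begin{lem}\label{lem:lift}
Let $\omega\in\Omega$. If $y$ is a non-critical preimage of $\pi(\omega)$, then exactly one $a\in A$ satisfies $a\omega\in\Omega$ and $\pi(a\omega)=y$. Moreover, $\pi(\omega)$ does not belong to a superattracting cycle.
\end{lem}
\begin{proof}
The paths $\gamma_{\omega_0\ldots\omega_{n-1}}$ join up to form a path from $z$ to $\pi(\omega)$. Its lift starting at $z_a$ is the corresponding path for $a\omega$, less the first piece. Exactly one of the $d$ lifts eventually follows the local inverse branch which sends $\pi(\omega)$ to $y$. That lift has finite length, and no other converges to $y$.

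A superattracting cycle lies in $PC$, so it has a forward-invariant neighbourhood not containing $z$. No point $z_w$ lies in that neighbourhood.
\end{proof}

\section{Colourings}
\begin{dfn}
A system $(X,T,\mu)$ is \emph{admissible} if $X$ is a standard Borel space, $T$ is a Borel map under which each point has exactly $d$ preimages, and $\mu$ is an ergodic invariant measure with $0<H_\mu=h_\mu<\log d$.
\end{dfn}
Until the end of Section~\ref{sec:inj} we fix an admissible system and write $h:=h_\mu$. The measure $\mu$ has no atoms. Let $p(y)$ be the conditional probability of $y$ given $Ty$, and let $p_n(y):=\prod_{j<n}p(T^jy)$. Then
\begin{equation}\label{eqn:cond}
\int\varphi\,d\mu=\int\sum_{T^ny=x}p_n(y)\varphi(y)\,d\mu(x),\qquad h=\int-\log p\,d\mu .
\end{equation}

\begin{dfn}
A \emph{colouring} is a Borel map $c:X\to A$ which is bijective on each fibre $T^{-1}(x)$. The distance between two colourings is
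$$\delta(c,c'):=\mu\{x:\ c\text{ and }c'\text{ differ somewhere on }T^{-1}(x)\}.$$
We write $\cC$ for the space of colourings.
\end{dfn}

Colourings exist by the Lusin--Novikov theorem. Fix one, $c_*$. Every colouring has the form $y\mapsto\tau(Ty)(c_*(y))$, where $\tau$ is a Borel map from $X$ to the permutations of $A$. Fix also a countable algebra generating $\cB$. The maps $\tau$ whose level sets lie in this algebra give a countable family $(c^i)$ of colourings. This family is dense in $\cC$ and does not depend on $\mu$.

If $\sum_n\delta(c_n,c_{n+1})<\infty$, then $c_n$ is eventually constant on almost every fibre, so $\cC$ is complete. Balls in $\cC$ are path-connected. Indeed, take an increasing family of sets $X_s$ with $\mu(X_s)=s$, $X_0=\emptyset$ and $X_1=X$. Using $c'$ on $T^{-1}X_s$ and $c$ elsewhere gives a path from $c$ to $c'$ which stays within $\delta(c,c')$ of $c$.

For a colouring $c$, set
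$$w^c_n(y):=c(y)\,c(Ty)\ldots c(T^{n-1}y),\qquad \omega^c(y):=(c(T^jy))_{j\geq0},\qquad \Pi_c:=\pi\circ\omega^c .$$
The map $w_n^c$ is a bijection from each set $T^{-n}(x)$ to $A^n$. For this reason the coding tree converges at a rate which does not depend on the colouring.

\begin{lem}\label{lem:unif}
For every colouring $c$, $\omega^c(y)\in\Omega$ for almost every $y$. For each $\eta>0$,
$$\lim_{k\to\infty}\ \sup_{c\in\cC}\ \mu\{y:\dist(\Pi_c(y),z_{w_k^c(y)})>\eta\}=0 .$$
\end{lem}
\begin{proof}
Let $G_k$ be the set where $p_n\leq e^{-nh/2}$ for all $n\geq k$. By the ergodic theorem $\mu(G_k)\to1$. For $n\geq k$, equation (\ref{eqn:cond}) and Lemma~\ref{lem:area} give
$$\int_{G_k}\len(\gamma_{w_n^c(y)})^2\,d\mu(y)\leq Cn^2e^{-nh/2}.$$
Therefore
$$\int_{G_k}\sum_{n>k}\len(\gamma_{w_n^c(y)})\,d\mu(y)\leq C^{1/2}\sum_{n>k}ne^{-nh/4}.$$
The right-hand side is independent of $c$ and tends to zero.
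\end{proof}

Thus $\Pi_c\circ T=f\circ\Pi_c$ almost everywhere, and $\nu_c:=(\Pi_c)_*\mu$ is an ergodic $f$-invariant measure. We have $\mu\{w_k^c\neq w_k^{c'}\}\leq k\,\delta(c,c')$. So the lemma also shows that $c\mapsto\Pi_c$ is uniformly continuous for convergence in measure.

\section{Entropy}
\begin{lem}\label{lem:fibre}
The measure $\nu_c$ has no atoms. For almost every $x$, the map $\Pi_c$ is a bijection from $T^{-1}(x)$ to $f^{-1}(\Pi_c(x))$.
\end{lem}
\begin{proof}
If $\nu_c$ has an atom, it is carried by a cycle. By Lemma~\ref{lem:lift} the cycle contains no critical point. Each point of the cycle has a single preimage in the cycle. By the same lemma, for almost every $x$ at most one point of $T^{-1}(x)$ is sent into the cycle. Then $p=1$ almost everywhere, which contradicts $h>0$.

So $\Pi_c(x)$ is almost never a critical value, and Lemma~\ref{lem:lift} gives the second claim.
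\end{proof}

Let $\cF_c$ be the $\sigma$-algebra generated by $\Pi_c$. The next lemma says that the image of $y$ tells us no more about $Ty$ than the image of $Ty$ does.

\begin{lem}\label{lem:shift}
We have $h_{\nu_c}=h$, and so $\nu_c\in\cM(f)$. For $\varphi\in L^2(\mu)$ and $N\geq0$,
$$E(\varphi\circ T^N\,|\,\cF_c)=E(\varphi\,|\,\cF_c)\circ T^N .$$
\end{lem}
\begin{proof}
Choose a Borel map $b:\cbar\to A$ which is injective on each fibre of $f$. Let $\cL$ be the partition of $X$ according to the value of $b\circ\Pi_c$. A point $u\in\cbar$ is determined by $b(u)$ and $f(u)$, so $\cF_c=\cL\vee T^{-1}\cF_c$ modulo null sets. By Lemma~\ref{lem:fibre}, $\cL$ separates the points of almost every fibre of $T$. Hence
$$h=H(\cL\,|\,T^{-1}\cB)\leq H(\cL\,|\,T^{-1}\cF_c)\leq H\Big(\cL\,\Big|\bigvee_{j\geq1}T^{-j}\cL\Big)\leq h_{\nu_c}\leq h .$$
All these quantities are therefore equal. Equality in the first inequality means that $\cL$ and $T^{-1}\cB$ are conditionally independent given $T^{-1}\cF_c$. Consequently
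$$E(\varphi\circ T\,|\,\cF_c)=E(\varphi\circ T\,|\,T^{-1}\cF_c)=E(\varphi\,|\,\cF_c)\circ T .$$
Now iterate.
\end{proof}

\section{Towers}
We need Rokhlin's lemma in a form suited to non-invertible maps.

\begin{lem}\label{lem:tower}
Given $N,D\geq1$, $\eta>0$ and a Borel set $E$, there is a Borel set $F$ such that $F\cap T^{-j}F=\emptyset$ for $0<j<N$, and
$$N\mu(F)>1-\eta,\qquad \mu(E\cap T^{-D}F)\leq\mu(E)/N .$$
\end{lem}
\begin{proof}
Take a set $V$ with $0<\mu(V)<\eta/N$, and let $e(x)\geq0$ be the first entry time of $x$ to $V$. The set $F:=\{e\in\{N,2N,\ldots\}\}$ has the disjointness property. The sets $T^{-j}F$, $0\leq j<N$, cover $\{N\leq e<\infty\}$, so $N\mu(F)>1-\eta$. Finally, the sets $T^{-D-i}F$, $0\leq i<N$, are disjoint. Replacing $F$ by a suitable $T^{-i}F$ gives the last inequality.
\end{proof}

A point $y$ has \emph{level} $\ell\in\{1,\ldots,N\}$ if $T^\ell y\in F$. It has at most one level, and the level is determined by $Ty$. Each level has measure $\mu(F)$.

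Fix a continuous function $\psi:\cbar\to\mathbb R$, and put
$$\Theta(c):=\int\psi\,d\nu_c,\qquad\psi_m:=\frac1m\sum_{j<m}\psi\circ f^j .$$
The function $\Theta$ is uniformly continuous on $\cC$.

Let $(c_i)_{i\in I}$ be finitely many colourings. If $M:X\to I$ is Borel and constant on the fibres of $T$, then $c_M(y):=c_{M(y)}(y)$ is again a colouring. When $M$ changes rarely along orbits, the image orbit reveals which value of $\Theta$ is in force.

\begin{lem}\label{lem:splice}
Given $(c_i)_{i\in I}$ and $\eta>0$, there are $m\geq1$ and $\lambda>0$ such that, if $\mu\{M\neq M\circ T\}<\lambda$, then
$$\int\big|\psi_m(\Pi_{c_M}(y))-\Theta(c_{M(y)})\big|\,d\mu(y)<\eta .$$
In particular, $\big|\Theta(c_M)-\sum_i\mu\{M=i\}\,\Theta(c_i)\big|<\eta$.
\end{lem}
\begin{proof}
By the ergodic theorem, choose $m$ with $\sum_i\int|\psi_m\circ\Pi_{c_i}-\Theta(c_i)|\,d\mu<\eta/3$. By Lemma~\ref{lem:unif}, choose $k$ such that every colouring $c$ satisfies
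$$\int\big|\psi_m(\Pi_c(y))-\psi_m(z_{w_k^c(y)})\big|\,d\mu(y)<\frac{\eta}{3(\#I+1)} .$$
Off a set of measure at most $k\lambda$, the word $w_k^{c_M}(y)$ equals $w_k^{c_i}(y)$ with $i=M(y)$. It suffices to take $\lambda$ with $2k\lambda\|\psi\|_\infty<\eta/3$.
\end{proof}

\begin{lem}\label{lem:open}
For each open ball $U\subset\cC$, the set $\Theta(U)$ is an interval. If $\theta\in\Theta(U)$ is interior to $\Theta(\cC)$, then it is interior to $\Theta(U)$.
\end{lem}
\begin{proof}
The first claim holds because $U$ is connected. Let $c\in U$ have $\Theta(c)=\theta$, let $\Theta(c_+)>\theta$, and let $\alpha>0$ be small. In a tower of height $N$ and measure at least $1/2$, use $c_+$ on the levels $1,\ldots,\lfloor\alpha N\rfloor$. Use $c$ everywhere else. The resulting colouring lies in $U$. For large $N$, Lemma~\ref{lem:splice} shows that its $\Theta$-value exceeds $\theta$. Values below $\theta$ are obtained in the same way.
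\end{proof}

The next lemma is the only place where we use $h<\log d$.

\begin{lem}\label{lem:range}
If $\Theta$ is constant on $\cC$, then its value is $\int\psi\,d\mu_f$. In any dense sequence of continuous functions there is a $\psi$ for which $\Theta$ is not constant.
\end{lem}
\begin{proof}
Take a colouring $c$, a large $k$, and a tower of height $N\gg k$ and of measure close to $1$. For $\tau\in A^N$, define $c_\tau$ by adding $\tau_\ell$ to $c$ on level $\ell$, and by $c_\tau=c$ off the tower. If $y$ has level at least $k$ and $\tau$ is uniformly distributed, then $w_k^{c_\tau}(y)$ is uniformly distributed in $A^k$.

By Lemma~\ref{lem:unif}, the average of $\Theta(c_\tau)$ over $\tau$ is therefore as close as we wish to $d^{-k}\sum_{w\in A^k}\psi(z_w)$. Since $z\notin PC$ is not exceptional, this tends to $\int\psi\,d\mu_f$ by Fact~\ref{fact:mme}. The first claim follows.

If $\Theta$ were constant for every $\psi$ in a dense sequence, we would have $\nu_c=\mu_f$. But $h_{\nu_c}=h<\log d$.
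\end{proof}

\section{Injectivity}\label{sec:inj}
In this section $\theta$ is an interior point of $\Theta(\cC)$. We show that a small change of colouring lets the image recognise a given set. The change keeps $\Theta$ equal to $\theta$ exactly. In Section~\ref{sec:conj} this will allow the image to record which measure it came from. First we choose the words which will carry the messages.

\begin{lem}\label{lem:code}
For all large $K$ there is a set $\mathcal V$ of $\lfloor e^{K/20}\rfloor$ words in $\{0,1\}^K$ with the following property. Extend words by $v_i:=0$ for $i\geq K$. If $v,v'\in\mathcal V$ and $j\geq0$, then
$$\#\{0\leq i<K:\ v'_i\neq v_{i+j}\}\geq K/4,$$
unless $v=v'$ and $j=0$. In particular, each word of $\mathcal V$ contains at least $K/4$ ones.
\end{lem}
\begin{proof}
Choose the words independently and uniformly. It suffices to consider $j\leq K$. For two different choices the displayed number is binomial with parameters $(K,1/2)$. The same holds for a single choice and $j>0$, because $v\mapsto(v_i+v_{i+j})_{i<K}$ is a linear bijection modulo $2$. Each condition thus fails with probability at most $e^{-K/8}$, and there are at most $(K+1)e^{K/10}$ conditions. The last claim is the case $j=K$.
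\end{proof}

\begin{prop}\label{prop:dense}
Let $c$ be a colouring with $\Theta(c)=\theta$, let $Q\subset X$ be Borel and let $\varepsilon>0$. There is a colouring $c'$ such that
$$\Theta(c')=\theta,\qquad\delta(c,c')<\varepsilon,\qquad\|\one_Q-E(\one_Q\,|\,\cF_{c'})\|_2^2<\varepsilon .$$
\end{prop}
\begin{proof}
We may assume $\varepsilon<1/2$.

\emph{Constants.} Put $c_0:=c$, and choose colourings $c_-,c_+$ whose $\Theta$-values satisfy $\theta_-<\theta<\theta_+$. Let $\alpha:=\varepsilon/6$. Choose $\beta\in(0,\alpha]$ with
$$\beta(\theta_+-\theta)\leq\alpha(\theta-\theta_-)/4,$$
and put $\eta:=\alpha\beta(\theta_+-\theta)/160$. Lemma~\ref{lem:splice}, applied to $c_-,c_0,c_+$ and $\eta$, provides $m$ and $\lambda$. Fix $n\geq2$ with $2/n<\lambda$, and put $\xi:=\min(\beta/(100n),h/2)$.

Since $h_{\nu_c}=h$, there is a finite partition $\cP$ of $\cbar$, with $\nu_c$-null boundaries, whose entropy for $(f,\nu_c)$ exceeds $h-\xi$. Write $\cP(u)$ for the element containing $u$. As this entropy is positive,
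$$\kappa:=\min_{0<\tau<n}\nu_c\{u:\cP(u)\neq\cP(f^\tau u)\}>0 .$$
Choose $\zeta\in(0,\kappa/8)$ so small that, for all large $N$,
\begin{equation}\label{eqn:hamming}
2n(\#\cP)^n\sum_{j\leq2\zeta N}\binom Nj(\#\cP)^j\leq e^{\xi N}.
\end{equation}
From now on $N$ is large in terms of all these choices. Put
$$L:=\lfloor\alpha N\rfloor,\qquad K:=\lfloor\beta N/n\rfloor,\qquad D:=N-L-Kn .$$
Then $\beta N/2\leq Kn\leq\beta N$ and $D\geq(1-2\alpha)N\geq N/2$.

\emph{Names.} The \emph{name} of $y\in X$ is the pair $(\bu,\bq)$ given by
$$\bu_i:=\cP(\Pi_c(T^iy)),\qquad\bq_i:=\one_Q(T^iy),\qquad0\leq i<D .$$
For $0\leq\tau<n$, say that $\bu'$ \emph{follows $\bu$ with delay $\tau$} if $\bu'_i\neq\bu_{i+\tau}$ for at most $2\zeta N$ indices $0\leq i<D-\tau$. A name $(\bu,\bq)$ is \emph{typical} if:
\begin{itemize}
\item the points with this name have measure at least $e^{-(h+\xi)D}$;
\item the points whose name has first entry $\bu$ have measure at most $e^{-(h-2\xi)D}$;
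\item $\bu$ does not follow itself with a positive delay.
\end{itemize}
Let $E_0$ be the set of points whose name is not typical. By the Shannon--McMillan theorem and the ergodic theorem, $\mu(E_0)\to0$ as $N\to\infty$.

At most $e^{3\xi N}$ typical names share a given first entry. Call two distinct typical names \emph{neighbours} if the first entry of one follows that of the other with some delay. By (\ref{eqn:hamming}), each typical name has at most $e^{4\xi N}$ neighbours. This is fewer than $\lfloor e^{K/20}\rfloor$. Proceeding greedily, we can assign to each typical name a word from the set $\mathcal V$ of Lemma~\ref{lem:code} so that neighbours receive different words. Assign arbitrary words of $\mathcal V$ to the other names.

\emph{The new colouring.} Take a tower of height $N$ with $N\mu(F)>1-\alpha$ and $\mu(E_0\cap T^{-D}F)\leq\mu(E_0)/N$. If $y$ has level $N$, call $y,Ty,\ldots,T^{N-1}y$ a \emph{block}. Its first $L$ points form the \emph{tuning segment}, the next $Kn$ the \emph{signal segment}, and the last $D$ the \emph{data segment}. The \emph{name} of the block is the name of the first point of its data segment. The \emph{word} of the block is the word assigned to that name.

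Choose increasing sets $F_s\subset F$, $0\leq s\leq1$, with $\mu(F_s)=s\mu(F)$. Define $M:X\to\{-,0,+\}$ as follows.
\begin{itemize}
\item On the tuning segment, $M=-$ if $T^Ny\in F_s$, and $M=0$ otherwise.
\item Cut the signal segment into $K$ consecutive runs of length $n$, and let $v$ be the word of the block. On the $i$-th run, $M=+$ if $v_i=1$, and $M=0$ otherwise.
\item On the data segment and off the tower, $M=0$.
\end{itemize}
The value of $M$ at a point depends only on its level and on later points of its orbit. So $M$ is well defined and constant on the fibres of $T$, and $c_M$ is a colouring. It depends continuously on $s$, and $\delta(c,c_M)\leq\alpha+\beta<\varepsilon$.

We can have $M(y)\neq M(Ty)$ only if $Ty$ has level $N$ or level $D+in$ with $0\leq i\leq K$. Hence $\mu\{M\neq M\circ T\}\leq(K+2)/N<\lambda$, and Lemma~\ref{lem:splice} applies. It shows that $\Theta(c_M)-\theta$ is within $\eta$ of
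$$(\theta_+-\theta)\,\mu\{M=+\}-(\theta-\theta_-)\,\mu\{M=-\}.$$
Here $\beta/10\leq\mu\{M=+\}\leq\beta$. The measure of $\{M=-\}$ is $0$ when $s=0$, and at least $\alpha/2$ when $s=1$. So $\Theta(c_M)>\theta$ for $s=0$ and $\Theta(c_M)<\theta$ for $s=1$. Fix $s$ with $\Theta(c_M)=\theta$, and put $c':=c_M$ and $\Pi':=\Pi_{c'}$.

\emph{Good blocks.} For $u\in\cbar$, let $R(u):=1$ if $\psi_m(u)>(\theta+\theta_+)/2$, and $R(u):=0$ otherwise. Let $E_1$ be the set where $R\circ\Pi'\neq\one_{\{M=+\}}$. By Lemma~\ref{lem:splice} and Markov's inequality,
$$\mu(E_1)\leq\frac{2\eta}{\theta_+-\theta}=\frac{\alpha\beta}{80}.$$
Let $E_2$ be the set of points of level at most $D$ at which $\cP\circ\Pi'\neq\cP\circ\Pi_c$. For any $k$, the words $w_k^{c'}$ and $w_k^c$ agree on the levels from $k$ to $D$, and the lower levels have measure at most $k/N$. The boundary of $\cP$ is $\nu_c$-null, so Lemma~\ref{lem:unif} gives $\mu(E_2)\to0$ as $N\to\infty$.

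Call a block \emph{good} if its name is typical, it has at most $Kn/20$ points in $E_1$, and it has at most $\zeta N$ points in $E_2$. Pick a block at random, using the normalised restriction of $\mu$ to level $N$. For any Borel set $E$, the expected number of its points in $E$ is
$$\frac1{\mu(F)}\sum_{\ell=1}^N\mu(E\cap T^{-\ell}F)\leq2N\mu(E).$$
So the second requirement fails with probability at most $\alpha$. The first fails with probability at most $2\mu(E_0)$, and the third with probability at most $2\mu(E_2)/\zeta$. For large $N$, a block is good with probability at least $1-2\alpha$.

Let $G$ be the set of $x$ such that $\omega^{c'}(x)\in\Omega$ and $T^tx$ starts a good block for some $1\leq t\leq D$. There is at most one such $t$, and $T^Nx$ lies in the data segment of that block. We have
$$\mu(G)\geq(1-2\alpha)D\mu(F)\geq1-5\alpha .$$

\emph{Decoding.} We claim that if $x,x'\in G$ and $\Pi'(x)=\Pi'(x')$, then $\one_Q(T^Nx)=\one_Q(T^Nx')$. Note that $\Pi'(T^jx)=\Pi'(T^jx')$ for all $j\geq0$. Let the two blocks start at times $t$ and $t'=t+\tau$, where we may assume $\tau\geq0$. Let their words be $v,v'$ and their names $(\bu,\bq),(\bu',\bq')$.

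The signal segment of $x'$ occupies the times $t'+L+in+r$, with $0\leq i<K$ and $0\leq r<n$. These times lie between $t$ and $N$, so they fall within the block of $x$. At such a time, $\one_{\{M=+\}}$ equals $v'_i$ on the orbit of $x'$. On the orbit of $x$ it equals $v_{i+j}$, where $j=\lfloor(\tau+r)/n\rfloor$.

The function $R\circ\Pi'$ takes the same values on both orbits, and both blocks are good. So $v'_i$ and $v_{i+j}$ differ for at most $Kn/10$ pairs $(i,r)$. For some $r$, they differ for at most $K/10$ values of $i$. By Lemma~\ref{lem:code}, $v=v'$ and $j=0$. In particular $\tau<n$.

The function $\cP\circ\Pi'$ also takes the same values on both orbits. By the bound on visits to $E_2$, the sequence $\bu'$ follows $\bu$ with delay $\tau$. The two names are typical and have the same word, so they are not neighbours. They are therefore equal. A typical name does not follow itself with a positive delay, so $\tau=0$. Now $t=t'$ and $\bq=\bq'$, which proves the claim.

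The analytic sets $\Pi'(G\cap T^{-N}Q)$ and $\Pi'(G\setminus T^{-N}Q)$ are thus disjoint. Let $W$ be a Borel set containing the first and missing the second. Then $\one_Q\circ T^N=\one_W\circ\Pi'$ on $G$. By Lemma~\ref{lem:shift},
$$\|\one_Q-E(\one_Q\,|\,\cF_{c'})\|_2^2=\|\one_Q\circ T^N-E(\one_Q\circ T^N\,|\,\cF_{c'})\|_2^2\leq5\alpha<\varepsilon .\qedhere$$
\end{proof}

The next proposition is an application of Baire's theorem. We write out the choices because they must later depend measurably on $\mu$. Fix a dense sequence $(\psi^l)$ of continuous functions on $\cbar$. Fix also a sequence $(Q_n)$ which lists each member of our countable algebra infinitely often.

\begin{prop}\label{prop:one}
There is a colouring $c$ with $\Theta(c)=\theta$ for which $\Pi_c$ is injective on a set of full measure. Thus $(T,\mu)$ is isomorphic to $(f,\nu_c)$.
\end{prop}
\begin{proof}
The functions
$$e_{n,l}(c):=\int|\one_{Q_n}-\psi^l\circ\Pi_c|\,d\mu$$
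are continuous on $\cC$. We construct open balls $U_n$, with centres $c^{i_n}$ and rational radii $r_n$, together with indices $l_n$. Start with $U_0=\cC$, taking any centre and $r_0=2$. For $n\geq1$ we require:
\begin{enumerate}[(i)]
\item $r_n<2^{-n}$ and $\delta(c^{i_n},c^{i_{n-1}})+r_n<r_{n-1}$;
\item there are $c^j,c^{j'}\in U_n$ with $\Theta(c^j)<\theta<\Theta(c^{j'})$;
\item every $c^j\in U_n$ satisfies $e_{n,l_n}(c^j)\leq2^{-n}$.
\end{enumerate}

By Lemma~\ref{lem:open}, $U_{n-1}$ contains a colouring with $\Theta$-value $\theta$. By Proposition~\ref{prop:dense} and the density of $(\psi^l)$, it contains such a colouring $c'$ with $e_{n,l}(c')<2^{-n}$ for some $l$. Any small enough ball containing $c'$ satisfies (i) and (iii). It satisfies (ii) by Lemma~\ref{lem:open}. We let $(i_n,r_n,l_n)$ be the first triple, in a fixed enumeration, which satisfies (i)--(iii).

The colourings $c^{i_n}$ are eventually constant on almost every fibre. Their limit $c$ lies in every $U_n$. By continuity, $\Theta(c)=\theta$ and $e_{n,l_n}(c)\leq2^{-n}$. By the Borel--Cantelli lemma, almost every $x$ satisfies
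\begin{equation}\label{eqn:decode}
|\one_{Q_n}(x)-\psi^{l_n}(\Pi_c(x))|<1/2\quad\text{for all large }n .
\end{equation}
Two such points with the same image belong to the same members of the algebra, so they coincide.
\end{proof}

\section{Zero entropy}
For a rational map $f$, let $X_f$ be $\J_f$ with the grand orbits of the critical and periodic points removed. Only countably many points are removed, and $f:X_f\to X_f$ is exactly $d$-to-one. If $x\in X_f$ is generic for a measure in $\cM(f)$, call that measure $\mu_x$. The map $x\mapsto\mu_x$ is Borel and is constant on grand orbits. Entropy is a Borel function of the measure, being upper semicontinuous (\cite{Lyu}).

The set of points for which $\mu_x$ is defined has negligible complement. Split it into Borel sets $X_f^0$, $X_f^+$ and $X_f^{\max}$, according to whether the entropy of $\mu_x$ is zero, lies in $(0,\log d)$, or equals $\log d$. These sets are completely invariant.

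\begin{Fact}[\cite{Hoch}]\label{fact:hoch}
Consider a Borel automorphism of a standard Borel space, without periodic points, all of whose invariant measures have zero entropy. After removal of an invariant set which is null for all invariant measures, it embeds, by an equivariant Borel injection, in any mixing two-sided subshift of finite type with positive entropy.
\end{Fact}

The following construction is standard.

\begin{lem}\label{lem:horse}
A mixing subshift of finite type with positive entropy embeds in the natural extension of $f:\J_f\to\J_f$.
\end{lem}
\begin{proof}
Only finitely many cycles meet $PC$, so there is a repelling periodic point $a\notin PC$. Let $q$ be its minimal period. On a small linearising disc $V$ centred at $a=0$, the local inverse of $f^q$ is $\phi(u)=u/\lambda$ with $|\lambda|>1$. We may assume that $f^i(\phi V)$ misses $V$ for $0<i<q$.

Open sets meeting $\J_f$ cover $\J_f$ under all large iterates. So there are $b\in V\setminus\{a\}$ and $k\equiv1\pmod q$ with $f^k(b)=a$. The least $k\geq1$ with $f^k(b)=a$ satisfies the same congruence, and we use that one. Let $\chi$ be the local branch of $f^{-k}$ sending $a$ to $b$. For large $l$, put $U:=\{|u|<|\lambda|^{-l+1/2}|b|\}$.

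The diameter of $\chi(U)$ tends to zero as $l\to\infty$. Hence, for large $l$, both $\phi$ and $\phi^l\circ\chi$ map $\overline U$ into $U$, and all their intermediate images miss $U$. They are contracting inverse branches of the first return map to $U$. Their return times, $q$ and $k+lq$, are distinct and coprime.

Each bi-infinite concatenation of the two branches determines a full orbit in $\J_f$. The visits of that orbit to $U$ recover the concatenation. This embeds the edge shift of a graph made of two loops with coprime lengths.
\end{proof}

\begin{prop}\label{prop:zero}
Let $f$ and $g$ be rational maps of degree $d$. There is an equivariant Borel injection into $X_f^0$ from a forward-invariant Borel subset of $X_g^0$ whose complement in $X_g^0$ is negligible.
\end{prop}
\begin{proof}
Let $b$ be a colouring of $X_g$, and let $(\mathcal A_n)$ be increasing finite partitions which generate the Borel sets. For $y\in X_g^0$ put
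$$p(y):=\liminf_{n\to\infty}\frac{\mu_y\big(\{b=b(y)\}\cap g^{-1}\mathcal A_n(g(y))\big)}{\mu_y(\mathcal A_n(g(y)))},$$
with $0/0:=0$. This is a Borel function whose sum over each fibre is at most $1$. So $g$ is injective on $E':=\{p>1/2\}$. For each $\mu\in\cM(g)$ of zero entropy, the martingale theorem identifies $p$ with the conditional probability. As $H_\mu=0$, we have $p=1$ almost everywhere.

Put $E'':=\bigcap_{n\geq0}g^{-n}E'$ and $E_g:=\bigcap_{n\geq0}g^n(E'')$. Then $g$ is a Borel automorphism of $E_g$, and $X_g^0\setminus E_g$ is negligible. Define $E_f$ in the same way.

By Fact~\ref{fact:hoch} and Lemma~\ref{lem:horse}, $E_g$ embeds, off a negligible set, in the natural extension of $f$. The image of each ergodic measure is non-atomic and has zero entropy. It is therefore carried by the full orbits which lie in $E_f$. Projection to the present is injective on these orbits. Discard the negligible set of points which are sent elsewhere, and compose with the projection.
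\end{proof}

\section{Conjugacy}\label{sec:conj}
Let $f$ and $g$ have degree $d$. We now apply Proposition~\ref{prop:one} to all measures at once. The value of $\Theta$ will keep the images of different measures apart.

\begin{prop}\label{prop:plus}
There is an equivariant Borel injection into $X_f^+$ from a forward-invariant Borel subset of $X_g^+$ whose complement in $X_g^+$ is negligible.
\end{prop}
\begin{proof}
Let $\cM^*$ be the Borel set of $\mu\in\cM(g)$ with $0<h_\mu<\log d$. By Fact~\ref{fact:gen}, $(X_g,g,\mu)$ is admissible for each $\mu\in\cM^*$. The colourings $c^i$ and the Borel maps $\Pi_{c^i}$ do not depend on $\mu$. Hence the distances $\delta(c^i,c^j)$, the numbers $e_{n,l}(c^i)$ and the integrals $\int\psi^l\circ\Pi_{c^i}\,d\mu$ are Borel functions of $\mu$.

Let $k(\mu)$ be the least $l$ for which $\Theta$ is non-constant when $\psi=\psi^l$. It exists by Lemma~\ref{lem:range}. It is Borel, because constancy can be tested on the $c^i$.

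Enumerate the open intervals with rational endpoints as $I_1,I_2,\ldots$. Choose pairwise disjoint Cantor sets $C_j\subset I_j$ which avoid the countably many numbers $\int\psi^l\,d\mu_f$. Choose Borel injections $\iota_j:\cM^*\to C_j$. With $\psi=\psi^{k(\mu)}$, let $j(\mu)$ be the least $j$ such that $I_j$ lies between $\inf_i\Theta(c^i)$ and $\sup_i\Theta(c^i)$. Put $\theta(\mu):=\iota_{j(\mu)}(\mu)$. This is an injective Borel function of $\mu$, and $\theta(\mu)$ is interior to $\Theta(\cC)$.

Carry out the construction of Proposition~\ref{prop:one} with $\psi^{k(\mu)}$ and $\theta(\mu)$. Conditions (i)--(iii) are Borel in $\mu$, so $i_n(\mu)$ and $l_n(\mu)$ are Borel. For $x\in X_g^+$, define $c$ on the fibre $g^{-1}(x)$ to be the eventual value of $c^{i_n(\mu_x)}$ on that fibre, if there is one. On all other fibres put $c:=c_*$. Then $c$ is a Borel colouring. For each $\mu\in\cM^*$ it agrees, on almost every fibre, with the colouring constructed for $\mu$.

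The measure $\nu=(\Pi_c)_*\mu$ determines $\mu$. Indeed, by Lemma~\ref{lem:range} and the choice of the $C_j$, the index $k(\mu)$ is the least $l$ with $\int\psi^l\,d\nu\neq\int\psi^l\,d\mu_f$. For that $l$ we have $\int\psi^l\,d\nu=\theta(\mu)$, and $\theta$ is injective.

Let $E$ be the Borel set of $x\in X_g^+$ such that:
\begin{itemize}
\item $\omega^c(x)\in\Omega$;
\item $\Pi_c(x)$ lies in $X_f$ and is generic for $(\Pi_c)_*\mu_x$;
\item (\ref{eqn:decode}) holds with the indices $l_n(\mu_x)$.
\end{itemize}
This set has full measure for every $\mu\in\cM^*$. By Lemma~\ref{lem:shift}, $\Pi_c(E)\subset X_f^+$. If $x,x'\in E$ have the same image, then $(\Pi_c)_*\mu_x=(\Pi_c)_*\mu_{x'}$. So $\mu_x=\mu_{x'}$, and (\ref{eqn:decode}) gives $x=x'$. The restriction of $\Pi_c$ to $\bigcap_{n\geq0}g^{-n}E$ is the required injection.
\end{proof}

\begin{lem}\label{lem:extend}
Let $E\subset X_g$ be a forward-invariant Borel set, and let $\phi:E\to X_f$ be an equivariant Borel injection. Then $\phi$ extends to an equivariant Borel injection of $\bigcup_ng^{-n}E$ onto $\bigcup_nf^{-n}(\phi E)$.
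\end{lem}
\begin{proof}
Fix colourings of $X_g$ and $X_f$, and order the set $A$. Suppose $\phi$ has been defined on $g^{-n}E$ and is injective on fibres. For $x\in g^{-n}E$, the preimages of $x$ outside $g^{-n}E$ are equal in number to the unused preimages of $\phi(x)$. Match them in order of colour. By induction we obtain an equivariant Borel map which is bijective on fibres, and so has the stated image.

If $\phi(x)=\phi(x')$, then $g^n(x)=g^n(x')$ for large $n$, by injectivity on $E$. Working backwards one fibre at a time gives $x=x'$.
\end{proof}

\begin{prop}\label{prop:conj}
There is an equivariant Borel bijection between completely invariant Borel subsets of $\J_g$ and $\J_f$ whose complements are negligible.
\end{prop}
\begin{proof}
Put $Z_f:=X_f^0\cup X_f^+$, and define $Z_g$ likewise. Propositions~\ref{prop:zero} and \ref{prop:plus} and Lemma~\ref{lem:extend} give an equivariant Borel injection $\phi$ from $Z_g$, less a negligible set, into $Z_f$. Its domain and image are completely invariant. Exchanging $f$ and $g$ gives an injection $\phi'$ of the same kind in the opposite direction.

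Preimages of negligible sets under $\phi$ are negligible, since $\phi$ carries non-atomic ergodic measures to non-atomic ergodic measures. Images of negligible sets are negligible too. Indeed, an ergodic measure which charges the invariant image of $\phi$ is carried by it, and can be pulled back. The same statements hold for $\phi'$.

Start with the two sets where $\phi$ and $\phi'$ are undefined. Remove them, together with all their iterated images and preimages under $\phi$ and $\phi'$. What is removed is Borel, negligible and completely invariant. On the remaining sets $Z'_g$ and $Z'_f$, both injections are everywhere defined, and each maps one set into the other. Put
$$B:=\bigcup_{n\geq0}(\phi'\circ\phi)^n\big(Z'_g\setminus\phi'(Z'_f)\big).$$
This set is Borel and completely invariant. The map which equals $\phi$ on $B$ and $(\phi')^{-1}$ on $Z'_g\setminus B$ is an equivariant Borel bijection from $Z'_g$ to $Z'_f$.

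It remains to treat maximal entropy. By Fact~\ref{fact:mme}, there is an equivariant Borel bijection between forward-invariant subsets of $X_g^{\max}$ and $X_f^{\max}$ which have full measure for $\mu_g$ and $\mu_f$. Lemma~\ref{lem:extend} extends it to completely invariant subsets. These are disjoint from $Z_g$ and $Z_f$, and the union of the two bijections is the required conjugacy.
\end{proof}

\end{document}
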